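\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\def\F{\mathcal{F}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\dist{\operatorname{dist}}
\begin{document}
\title{Radially distributed values and normal families: the exceptional angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_0$ be a ray from the origin and let $B$ be a finite union of other rays
from the origin. We show that the holomorphic functions in the unit disk
${\mathbb D}$ with zeros on $L_0$ and $1$-points on $B$ form a normal family in
${\mathbb D}\setminus\{0\}$ if and only if $B$ contains neither a line nor two
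rays which make the same angle $\alpha\in(0,\pi/3]\cup\{2\pi/5\}$ with~$L_0$.
The same condition decides whether a transcendental entire function can have
this distribution of values. This answers questions of Bergweiler, Eremenko and
Hinkkanen. The zeros may also lie on several rays, provided that these make
angles of at least $\pi/3$ with the rays of~$B$.
\end{abstract}

\section{Introduction and results}\label{intro}
According to Bloch's principle, a property which few entire functions have
should force a family of holomorphic functions to be normal;
see~\cite{Bergweiler2006}. The property considered here is that the zeros and
the $1$-points lie on prescribed rays. All rays in this paper start at the
origin and contain it, and $\D$ is the unit disk.

It follows from the work of Biernacki~\cite{Biernacki}, Milloux~\cite{Milloux}
and Edrei~\cite{Edrei} that an entire function with its zeros on one ray and its
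$1$-points on another one is a polynomial. Bergweiler and Eremenko
\cite[Theorem~1.1]{BE1} found the counterpart for normal families.

\begin{theorema}
If $L_0$ and $L_1$ are distinct rays, then the functions holomorphic in $\D$ with
zeros on $L_0$ and $1$-points on $L_1$ form a normal family in
$\D\setminus\{0\}$.
\end{theorema}

Later they admitted a second ray for the $1$-points \cite[Theorem~1.1]{BE2}.
(For meromorphic functions with one ray for each of three values,
see~\cite{BE3}.)

\begin{theoremb}
Let $L_0$, $L_1$, $L_{-1}$ be distinct rays. The functions holomorphic in $\D$
with zeros on $L_0$ and $1$-points on $L_1\cup L_{-1}$ form a normal family in
$\D\setminus\{0\}$, except possibly if $L_1\cup L_{-1}$ is a line or
$\angle(L_0,L_1)=\angle(L_0,L_{-1})<\pi/2$.
\end{theoremb}

The first exception is needed because of the exponential function. The second
one is needed at least for the angles in the set
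\[
E=\left(0,\frac{\pi}{3}\right]\cup\left\{\frac{2\pi}{5}\right\}.
\]
This is shown by the next result, which is due to Bergweiler, Eremenko and
Hinkkanen~\cite[Theorem~3]{BEH} for $\alpha=2\pi/n$ with an integer $n\geq5$, and
to Eremenko~\cite[Theorem~1]{Eremenko} for all $\alpha\leq\pi/3$.

\begin{theoremc}
For each $\alpha\in E$ there is a transcendental entire function whose zeros lie
on the ray $\arg z=0$ and whose $1$-points lie on the rays $\arg z=\pm\alpha$.
\end{theoremc}

What happens for $\alpha\in(\pi/3,\pi/2)\setminus\{2\pi/5\}$ was asked
in~\cite{BEH,Eremenko,Problem} for entire functions and in~\cite{BE2} for normal
families. We will see that the set $E$ cannot be enlarged. Moreover, further
rays for the $1$-points produce no new exceptions.

A \emph{system} is a non-empty finite union of rays. Throughout, $A$ and $B$ are
systems with $A\cap B=\{0\}$, and $\F(A,B)$ is the family of functions holomorphic
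in $\D$ with all zeros in $A$ and all $1$-points in~$B$. We call the pair $(A,B)$
\emph{exceptional} if one of the following holds:
\begin{itemize}
\item[(E1)] one of the two systems contains a line;
\item[(E2)] one of the two systems contains a ray $L_0$ and the other one contains
distinct rays $L_1$, $L_{-1}$ with $\angle(L_0,L_1)=\angle(L_0,L_{-1})\in E$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $A$ be a single ray and let $B$ be any system with $A\cap B=\{0\}$. Then
$\F(A,B)$ is normal in $\D\setminus\{0\}$ if and only if $(A,B)$ is not
exceptional.
\end{theorem}

This contains Theorems~A and~B. The same criterion applies when both systems
have several rays, as long as they are not too close to each other.

\begin{theorem}\label{thm2}
Suppose that each ray of $A$ makes an angle of at least $\pi/3$ with each ray
of~$B$. Then $\F(A,B)$ is normal in $\D\setminus\{0\}$ if and only if $(A,B)$ is
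not exceptional.
\end{theorem}

For entire functions we obtain the statement predicted by Bloch's principle.

\begin{theorem}\label{thm3}
Let $A$ and $B$ be as in Theorem~\ref{thm1} or Theorem~\ref{thm2}. Then the
following are equivalent:
\begin{itemize}
\item[$(a)$] $(A,B)$ is exceptional;
\item[$(b)$] some transcendental entire function has all zeros in $A$ and all
$1$-points in~$B$;
\item[$(c)$] some transcendental entire function has all but finitely many zeros
in $A$ and all but finitely many $1$-points in~$B$.
\end{itemize}
In particular, the conclusion of Theorem~C is false for every
$\alpha\in(\pi/3,\pi/2)$ other than $2\pi/5$.
\end{theorem}

It matters that the points lie exactly on the rays. For every $\alpha<\pi/2$
there are entire functions of finite order whose zeros and $1$-points accumulate
only in the directions $0$ and $\pm\alpha$, respectively; see~\cite{BEH}.

The example for $\alpha=2\pi/5$ in Theorem~C is a Stokes multiplier of the cubic
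oscillator. It satisfies a functional equation studied by Sibuya and
Cameron~\cite{SC}. Our proof shows that this equation is forced by the position
of the rays.

\begin{theorem}\label{thm4}
Let $f$ be a transcendental entire function. Suppose that, with finitely many
exceptions, its zeros lie on the ray $\arg z=0$ and its $1$-points lie on the
rays $\arg z=\pm2\pi/5$. Then $f$ is real on the real axis and
\[
f(\omega z)f(\omega^{-1}z)=1-f(z),\quad\text{where } \omega=e^{2\pi i/5}.
\]
\end{theorem}

Theorems~\ref{thm1}--\ref{thm3} will be deduced from a result on sequences. Let
$G$ be $\D$ or~$\C$. We say that $(f_k)$ is \emph{admissible} in $G$ if for every
compact disk $K\subset G$ the function $f_k$ is holomorphic near $K$ for
large~$k$, and if for every compact set $K\subset G\setminus\{0\}$ and large $k$
the zeros of $f_k$ in $K$ lie in $A$ and the $1$-points of $f_k$ in $K$ lie
in~$B$. Convergence of holomorphic functions means locally uniform convergence,
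with the limit $\infty$ allowed.

\begin{theorem}\label{thm5}
Let $A$ and $B$ be as in Theorem~\ref{thm1} or Theorem~\ref{thm2}. If some
sequence admissible in $\D$ has no subsequence which converges in
$\D\setminus\{0\}$, then $(A,B)$ is exceptional.
\end{theorem}

As in~\cite{BEH,BE2}, we study subharmonic limits of the functions
$\log|f_k|/M_k$. Theorems~A and~B and Zalcman's lemma are not used. The limits
alone see only the directions in which the $1$-points accumulate. To exploit
their exact position we use the reflection $g$ of $f$ in a ray of $B$, which
shares the $1$-points on this ray with~$f$. The function $fg-1$ was considered
in~\cite[proof of Theorem~1]{BEH} for $1$-points on a line. We show that it is
exponentially small near the ray, with an explicit rate (Lemma~\ref{lemma6}).

The main new step is Lemma~\ref{lemma8}. If $g$ and $h$ are the reflections of
$f$ in the rays $\arg z=\pm\alpha$, then
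\begin{equation}\label{T}
\frac{g+h-1-fgh}{1-f}
\end{equation}
has no poles on these rays. For $\pi/3<\alpha<\pi/2$ it is small on so many rays
that the Phragm\'en--Lindel\"of principle makes it vanish in the limit, and this
is possible only for $\alpha=2\pi/5$. The choice of~\eqref{T} was suggested by
the fusion relations for Stokes multipliers~\cite{DDT}, whose first two terms
occur in the constructions in~\cite{BEH,Eremenko}; the function~\eqref{T}
corresponds to the fourth term. No knowledge of these relations is needed below.

An exceptional pair never gives a normal family, whatever the number of rays.
We expect that the converse also holds for all $A$ and $B$, but we have not been
able to prove this. The cases left open are those in which both systems have at
least two rays and some ray of $A$ makes an angle less than $\pi/3$ with some
ray of~$B$.

\section{Lemmas}\label{lemmas}
We write $D(a,r)$ for the open disk with center $a$ and radius $r$, and
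$x^+=\max\{x,0\}$. Sectors are open and have their vertex at~$0$. The constant
$-\infty$ is counted as subharmonic. For subharmonic functions, $u_k\to u$ means
convergence in $L^1_{\mathrm{loc}}$ if $u\not\equiv-\infty$, and locally uniform
convergence if $u\equiv-\infty$. The following facts are standard; see
\cite[Theorem~4.1.9]{Hormander} and \cite[Section~2.3]{Ransford}.

\begin{lemma}\label{lemma1}
A sequence of subharmonic functions in a domain which is locally uniformly
bounded above has a subsequence converging to a subharmonic function. If
$u_k\to u\not\equiv-\infty$, then $\Delta u_k\to\Delta u$ as distributions, and
$\limsup_k\sup_K u_k\leq\sup_K u$ for compact sets~$K$. The convergence is
locally uniform in every open set in which the $u_k$ are harmonic.
\end{lemma}

\begin{lemma}\label{lemma2}
{\bf (Phragm\'en--Lindel\"of)}
Let $w$ be subharmonic in a sector of opening less than $\min\{\pi/\rho,2\pi\}$,
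with $w(z)\leq K(1+|z|^\rho)$ for some constant~$K$. If
$\limsup_{z\to\zeta}w(z)\leq0$ for all finite boundary points $\zeta$, then
$w\leq0$.
\end{lemma}

If a subharmonic function is bounded above almost everywhere in an open set by a
continuous or subharmonic function, then this bound holds everywhere in the set.
We use this without further comment. In particular, suppose that
$M_k\to\infty$ and that the $F_k$ are holomorphic, with $\log|F_k|/M_k\to U$ and
$\log|F_k-1|/M_k\to V$. Since $\max\{|F_k|,|F_k-1|\}\geq\frac12$ and
$\bigl|\log^+|F_k|-\log^+|F_k-1|\bigr|\leq\log2$, we have
\begin{equation}\label{UV}
\max\{U,V\}=U^+=V^+ .
\end{equation}

The next lemma provides the upper bound required in Lemma~\ref{lemma1}. The
second half of its proof is an argument of Domar~\cite{Domar}.

\begin{lemma}\label{lemma3}
Let $(f_k)$ be admissible in $\D$. Choose points $p_1,\dots,p_n$, one in each
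component of $\D\setminus(A\cup B)$, and put
$M_k=1+\max_j\log^+|f_k(p_j)|$. Then for each $r\in(0,1)$ there is a constant $K$
such that $\log|f_k(z)|\leq KM_k$ for $|z|\leq r$ and large~$k$.
\end{lemma}

\begin{proof}
Put $w_k=(\log^+|f_k|)/M_k$ and $\delta(z)=\dist(z,A\cup B)$. Let
$R=\{z\colon r_1\leq|z|\leq r_2\}$, where $0<r_1<r<r_2<1$. By Schottky's theorem
(in the form given by Ahlfors~\cite{Ahlfors}) there is an absolute constant $K_0$
such that
\[
1+\log^+|f(b)|\leq K_0\left(1+\log^+|f(a)|\right)
\]
whenever $f$ is holomorphic and omits $0$ and $1$ in $D(a,2|b-a|)$. A point
$z\in R$ with $\delta(z)>0$ can be reached from one of the $p_j$ by
$O(1+\log(1/\delta(z)))$ such steps from $a$ to $b$, using disks which avoid
$A\cup B$ and lie in a fixed compact subset of $\D\setminus\{0\}$. Hence there are
positive constants $K_1$ and $\nu$ such that, for large~$k$,
\[
w_k(z)\leq K_1\delta(z)^{-\nu}\quad\text{for } z\in R .
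\]
Thus the set $\{z\in R\colon w_k(z)>t/2\}$ lies within distance
$(2K_1/t)^{1/\nu}$ of $A\cup B$. If $K_2$ is large enough, this set covers at most
a quarter of the area of any disk of radius $s(t)=K_2t^{-1/\nu}$.

Suppose that $w_k(z)\geq t$ and that the closure of $D(z,s(t))$ lies in~$R$. The
mean value inequality shows that $t\leq t/2+m/4$, where $m$ is the maximum of
$w_k$ on this closed disk. So there is a point $z'$ with $|z'-z|\leq s(t)$ and
$w_k(z')\geq2t$. Now fix $t$ with
$\sum_{j\geq0}s(2^jt)<\min\{r-r_1,r_2-r\}$. If $w_k(z)\geq t$ at a point with
$|z|=r$, then this step can be repeated indefinitely, and $w_k$ is unbounded
on~$R$. This is impossible. Hence $w_k<t$ for $|z|=r$, and the maximum principle
completes the proof.
\end{proof}

We shall consider admissible sequences for which there are $M_k\to\infty$ such
that the limits
\begin{equation}\label{uv}
u=\lim_{k\to\infty}\frac{\log|f_k|}{M_k}
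\quad\text{and}\quad
v=\lim_{k\to\infty}\frac{\log|f_k-1|}{M_k}
\end{equation}
exist. The following description of $u$ and $v$ is essentially
\cite[Lemma~1]{BEH}. We include the proof since we need it in the disk as well.

\begin{lemma}\label{lemma4}
Let $(f_k)$ be admissible in $G$, let $u$ and $v$ be given by~\eqref{uv}, and
suppose that $P=\{z\in G\setminus\{0\}\colon u(z)>0\}$ is not empty. Then $u$ is
harmonic in $G\setminus A$ and $v$ is harmonic in $G\setminus B$. In $P$ we have
$u=v$ and $f_k\to\infty$.

If $P\neq G\setminus\{0\}$, then there are $2m$ rays of $A\cup B$, with $m\geq1$,
on which $u=v=0$ and which divide $G$ into sectors that are alternately
``positive'' and ``negative''. The union of the positive sectors is~$P$. For each
negative sector $S$ one of the following holds:
\begin{itemize}
\item[$(i)$] both sides of $S$ belong to $B$, and $u<0$, $v=0$ and $f_k\to0$
in~$S$;
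\item[$(ii)$] both sides of $S$ belong to $A$, and $v<0$, $u=0$ and $f_k\to1$
in~$S$.
\end{itemize}
\end{lemma}

Here the value $0$ on the rays is asserted only away from the origin.

\begin{proof}
By~\eqref{UV} we have $\max\{u,v\}=u^+=v^+$, so $u=v$ in $P$, and neither function
is identically $-\infty$. Lemma~\ref{lemma1} gives the assertions on harmonicity.
Near each point of $G\setminus\{0\}$ one of the limits in~\eqref{uv} is uniform.
Thus $P$ is open and $f_k\to\infty$ in~$P$.

Consider a component of $G\setminus(A\cup B)$ which meets~$P$. The harmonic
functions $u$ and $v$ agree on an open subset and hence in the whole component.
Thus $u=\max\{u,v\}\geq0$ there, and so $u>0$. In all other components we have
$u\leq0$ and $v\leq0$.

Let $C$ be a ray of $B$; the rays of $A$ are treated in the same way, with $v$ in
place of~$u$. The function $u$ is harmonic near $C\setminus\{0\}$. If $u>0$ on both
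sides of $C$, then $u>0$ on $C\setminus\{0\}$, and if $u\leq0$ on both sides, then
$u\leq0$ on $C\setminus\{0\}$. In the remaining case $u=0$ on $C\setminus\{0\}$, and
by the reflection principle $u<0$ near $C$ on one side. The rays for which this
last case occurs divide $G$ into positive and negative sectors. By~\eqref{UV},
$v\leq0$ on such a ray $C$, and $v\geq0$ there by upper semicontinuity.

If a negative sector $S$ has a side in $B$, then $u\leq0$ and $u\not\equiv0$
in~$S$. Hence $u<0$ in $S$ by the maximum principle. It follows that $v=0$ and,
by Lemma~\ref{lemma1}, that $f_k\to0$ in~$S$. In the same way a side in $A$ leads
to $v<0$, $u=0$ and $f_k\to1$. These two possibilities exclude each other.
\end{proof}

By rescaling at the origin we can make $u^+$ homogeneous.

\begin{lemma}\label{lemma5}
Suppose that a sequence is admissible in $\D$ and has no subsequence converging
in $\D\setminus\{0\}$. Then there are a subsequence $(F_k)$ and positive numbers
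$t_k$, $M_k$ and $\rho$, with $M_k\to\infty$, which have the following properties.
The functions $f_k(z)=F_k(t_kz)$ form a sequence admissible in $\C$, the
limits~\eqref{uv} exist, and there are positive and negative sectors as in
Lemma~\ref{lemma4}. Each positive sector has opening $\pi/\rho$, and if it is
given by $\theta_0<\arg z<\theta_0+\pi/\rho$, then in this sector
\begin{equation}\label{hom}
u(re^{i\theta})=c\,r^\rho\sin\rho(\theta-\theta_0),
\end{equation}
with a constant $c>0$ depending on the sector.
\end{lemma}

\begin{proof}
Denote the given sequence by $(F_l)$ and let $M_l'$ be the numbers from
Lemma~\ref{lemma3}. By that lemma and Montel's theorem, $(M_l')$ has no bounded
subsequence. Passing to a subsequence, we may assume that
$\log|F_l(p_j)|/M_l'\to1$ for some $j$, and that $\log|F_l|/M_l'\to u_0$ and
$\log|F_l-1|/M_l'\to v_0$ in~$\D$. Then $u_0(p_j)=1$. Since $F_l$ does not tend to
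$\infty$ in $\D\setminus\{0\}$, the second part of Lemma~\ref{lemma4} applies to
$u_0$ and~$v_0$.

In a positive sector $\theta_0<\arg z<\theta_0+\pi/\lambda$ the function $u_0$ is
positive, harmonic and bounded near $0$, and it vanishes on the two sides.
Mapping the sector onto a half-disk and reflecting, we find that
\[
u_0(re^{i\theta})=c\,r^\lambda\sin\lambda(\theta-\theta_0)+O(r^{2\lambda})
\quad\text{as } r\to0,
\]
with $c>0$. Let $\rho$ be the smallest $\lambda$ that occurs. As $t\to0$, the
functions $t^{-\rho}u_0^+(tz)$ converge locally uniformly in~$\C$. The limit is
given by~\eqref{hom} in the sectors with $\lambda=\rho$ and is $0$ elsewhere. By
Lemma~\ref{lemma1} there are $t_k\in(0,1/(2k))$ such that $t_k^{-\rho}u_0(t_kz)$ and
$t_k^{-\rho}v_0(t_kz)$ converge to subharmonic functions $u$ and $v$ in $\C$, and
$u^+$ is the limit just described.

Put $f_k(z)=F_{l_k}(t_kz)$ and $M_k=t_k^\rho M_{l_k}'$, where $l_k>l_{k-1}$ is so large
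that the following conditions hold. First, $M_k\geq k$. Second, the zeros and
$1$-points of $f_k$ in $\{1/k\leq|z|\leq k\}$ lie in $A$ and $B$, respectively.
Third, $\log|f_k|/M_k$ and $\log|f_k-1|/M_k$ differ from $t_k^{-\rho}u_0(t_kz)$ and
$t_k^{-\rho}v_0(t_kz)$ by less than $1/k$ in the norm of $L^1(D(0,k))$. Then $(f_k)$
is admissible in $\C$, \eqref{uv} holds, and Lemma~\ref{lemma4} applies.
\end{proof}

For the rest of this section, $f_k$, $M_k$, $u$, $v$ and $\rho$ are as in
Lemma~\ref{lemma5}. In particular, $u^+(z)=v^+(z)\leq K|z|^\rho$ for some~$K$. Let
$S$ be a negative sector of type~$(i)$ and let $\beta$ be its opening. Sectors of
type~$(ii)$ are reduced to this case by passing to $1-f_k$ and interchanging $A$
and~$B$.

Let $C$ be a side of~$S$. We use polar coordinates $(r,\varphi)$, where $\varphi$
is measured from $C$ towards~$S$. Thus $S$ is given by $0<\varphi<\beta$, and the
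adjacent positive sector by $-\pi/\rho<\varphi<0$. Let $d\in(0,\beta]$ be the
largest number such that $u$ is harmonic for $0<\varphi<d$. Since $u$ is harmonic
across $C$, it follows from~\eqref{hom} that
\begin{equation}\label{cont}
u=-c\,r^\rho\sin\rho\varphi\quad\text{for } -\pi/\rho<\varphi<d .
\end{equation}
As $u<0$ in $S$, we have $d\leq\pi/\rho$. If $d=\beta$, then $d=\pi/\rho$, because
$u$ tends to $0$ on the other side of~$S$. If $d<\beta$, then the ray $\varphi=d$
belongs to~$A$.

Let $\sigma$ be the reflection in the line containing $C$, and put
$f_k^\sigma(z)=\overline{f_k(\sigma z)}$ and $u^\sigma=u\circ\sigma$. Passing to a
subsequence, we may assume that
\begin{equation}\label{w}
w=\lim_{k\to\infty}\frac{\log|f_kf_k^\sigma-1|}{M_k}
\end{equation}
exists, possibly with $w\equiv-\infty$. By~\eqref{UV},
\begin{equation}\label{wu}
w\leq(u+u^\sigma)^+,\qquad\text{and}\qquad u+u^\sigma=0\ \text{ wherever } w<0 .
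\end{equation}

\begin{lemma}\label{lemma6}
If $\rho d\geq\pi/2$, then $B$ contains a line. If $\rho d<\pi/2$, then
\begin{equation}\label{green}
w\leq-\frac{c\,r^\rho\sin\rho(d-|\varphi|)}{2\cos\rho d}
\quad\text{for } |\varphi|<d .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sector $|\varphi|<d$. By~\eqref{cont} we have $u+u^\sigma=0$
and hence $w\leq0$ in~$\Sigma$. Suppose first that $w\not\equiv-\infty$.

On the rays of $B$ in $\Sigma$ other than $C$, the $f_k$ tend to $0$ or
to~$\infty$. So for large $k$ all $1$-points of $f_k$ in a given compact subset of
$\Sigma$ lie on~$C$. Such a point is a $1$-point of $f_k^\sigma$ of the same
multiplicity, and thus a zero of $f_kf_k^\sigma-1$ of at least this multiplicity.
In the limit we obtain $\Delta w\geq\Delta v$ in~$\Sigma$.

Let $0<s\leq d$ with $\rho s<\pi/2$, and put
\[
q=\frac{c\,r^\rho\sin\rho(s-|\varphi|)}{2\cos\rho s}\quad\text{for } |\varphi|<s .
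\]
Since $v=0$ for $0\leq\varphi<s$ and $v=-c\,r^\rho\sin\rho\varphi$ for
$-s<\varphi<0$, the function
\[
v+q=\frac c2\,r^\rho\left(\tan\rho s\,\cos\rho\varphi-\sin\rho\varphi\right)
\]
is harmonic for $|\varphi|<s$. Thus $w+q$ is subharmonic there. It is at most $q$,
which vanishes on the boundary, and the opening $2s$ is less than $\pi/\rho$.
Lemma~\ref{lemma2} yields $w\leq-q$. If $\rho d<\pi/2$, we take $s=d$ and
obtain~\eqref{green}, which is trivially true also for $w\equiv-\infty$.

If $\rho d\geq\pi/2$, then letting $s$ increase to $\pi/(2\rho)$ shows that
$w=-\infty$ on an open set. So in this case $w\equiv-\infty$, and
$u+u^\sigma\equiv0$ by~\eqref{wu}. As both terms are subharmonic, $u$ is harmonic
in~$\C$. In view of~\eqref{cont}, $\rho$ is then an integer and
$u=-c\,r^\rho\sin\rho\varphi$ in the whole plane. By~\eqref{UV} and upper
semicontinuity, $v=u^+$. Thus $v$ is not harmonic on the ray opposite to $C$, and
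this ray belongs to~$B$.
\end{proof}

Let $c'$ and $d'$ be the numbers which correspond to $c$ and $d$ for the other
side of~$S$. If $B$ contains no line, then $\rho d<\pi/2$ and $\rho d'<\pi/2$ by
Lemma~\ref{lemma6}. Hence the rays $\varphi=d$ and $\varphi=\beta-d'$ lie inside $S$
and belong to~$A$. They are the first and the last ray in $S$ on which $u$ fails
to be harmonic, so that $d+d'\leq\beta$.

\begin{lemma}\label{lemma7}
Suppose that $B$ contains no line.
\begin{itemize}
\item[$(a)$] If $d+d'=\beta$, then $c\sin\rho d=c'\sin\rho d'$.
\item[$(b)$] If $0<\beta-d-d'<\pi/\rho$, then $\min\{\rho d,\rho d'\}\leq\pi/4$.
\end{itemize}
\end{lemma}

\begin{proof}
A sector is not thin at its boundary points \cite[Theorem~3.8.3]{Ransford}.
Therefore \eqref{cont} remains valid for $\varphi=d$. Similarly,
$u=-c'r^\rho\sin\rho d'$ for $\varphi=\beta-d'$. This proves~$(a)$.

To prove $(b)$, let $p$ be the solution of $p''+\rho^2p=0$ with
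\[
p(d)=-c\sin\rho d\quad\text{and}\quad p(\beta-d')=-c'\sin\rho d' .
\]
The interval $[d,\beta-d']$ is shorter than $\pi/\rho$. So $p$ exists and is
negative on this interval, and by Lemma~\ref{lemma2} we have
$u\leq r^\rho p(\varphi)$ for $d\leq\varphi\leq\beta-d'$. Since $p''=-\rho^2p>0$, we
have $p'(d)<0$ or $p'(\beta-d')>0$. By symmetry we may assume that $p'(d)<0$.

For $\varphi\geq d$ close to $d$ we have $u^\sigma=c\,r^\rho\sin\rho\varphi$ and thus
\[
u+u^\sigma\leq r^\rho\left(p(\varphi)+c\sin\rho\varphi\right)
=\left(c\cos\rho d+\frac{p'(d)}{\rho}\right)r^\rho\sin\rho(\varphi-d).
\]
By~\eqref{wu} this gives $w\leq c\cos(\rho d)\,r^\rho\sin\rho(\varphi-d)$ for
these~$\varphi$. For $\varphi<d$ we use~\eqref{green}. Taking the mean over a circle
of small radius $\varepsilon$ around a point $z_0\neq0$ of the ray $\varphi=d$, we
obtain
\[
w(z_0)\leq\frac{c\rho|z_0|^{\rho-1}}{\pi}
\left(\cos\rho d-\frac1{2\cos\rho d}\right)\varepsilon+O(\varepsilon^2).
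\]
If $\rho d>\pi/4$, then the right hand side is negative for small~$\varepsilon$.
Thus $w<0$ near $z_0$, and \eqref{wu} shows that $u=-u^\sigma$ is harmonic
near~$z_0$. As $z_0$ was arbitrary, this contradicts the maximality of~$d$.
\end{proof}

\section{Proof of Theorem~\ref{thm5}}\label{proofthm5}
We begin with the symmetric configuration, to which the general case will be
reduced.

\begin{lemma}\label{lemma8}
Let $f_k$, $M_k$, $u$, $v$ and $\rho$ be as in Lemma~\ref{lemma5}. Suppose that
$\pi/3<\alpha<\pi/2$, that $\rho=\pi/(2\pi-2\alpha)$, that the rays
$L_{\pm1}=\{te^{\pm i\alpha}\colon t\geq0\}$ belong to $B$, and that
\begin{equation}\label{sym}
u(re^{i\theta})=r^\rho\sin\rho(|\theta|-\alpha)\quad\text{for } |\theta|\leq2\pi .
\end{equation}
Let
\[
g_k(z)=\overline{f_k(e^{2i\alpha}\overline z)},\quad
h_k(z)=\overline{f_k(e^{-2i\alpha}\overline z)}
\quad\text{and}\quad
N_k=g_k+h_k-1-f_kg_kh_k .
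\]
Then $\alpha=2\pi/5$, and a subsequence of $(N_k)$ tends to $0$ locally uniformly
in~$\C$.
\end{lemma}

\begin{proof}
Put $a=\rho\alpha$. Then
\begin{equation}\label{a}
\frac\pi4<a<\frac\pi2\quad\text{and}\quad\rho\pi=\frac\pi2+a .
\end{equation}
The only negative sector is $|\arg z|<\alpha$, and $v=u^+$. The functions
$\log|g_k|/M_k$ and $\log|h_k|/M_k$ converge to
\[
u_1(z)=u(e^{2i\alpha}\overline z)\quad\text{and}\quad
u_{-1}(z)=u(e^{-2i\alpha}\overline z).
\]
Passing to a subsequence, we may assume that the limit
\[
n=\lim_{k\to\infty}\frac{\log|N_k|}{M_k}
\]
and the limits~\eqref{w} for both rays $L_{\pm1}$ exist, and that all these
sequences also converge almost everywhere. By~\eqref{sym} and~\eqref{a},
\begin{equation}\label{neg}
u(-r)=r^\rho\quad\text{and}\quad
u_1(-r)=u_{-1}(-r)=r^\rho\cos2a<0\quad\text{for } r>0 .
\end{equation}

We claim that $n\equiv-\infty$. Suppose that this is not the case, and put
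$\tau=n-v$. Note that
\begin{equation}\label{N}
N_k=(g_k-1)-h_k(f_kg_k-1)=(h_k-1)-g_k(f_kh_k-1).
\end{equation}
For large $k$, the $1$-points of $f_k$ in a given compact subset of
$\C\setminus\{0\}$ lie on $L_1\cup L_{-1}$, because $f_k$ tends to $0$ or $\infty$
off these rays. Those on $L_1$ are $1$-points of $g_k$ and those on $L_{-1}$ are
$1$-points of $h_k$, with the same multiplicity. By~\eqref{N} they are all zeros
of $N_k$ of at least this multiplicity. Hence $\Delta n\geq\Delta v$ in
$\C\setminus\{0\}$. Since $v$ is continuous, $\Delta v$ has no mass at~$0$, and we
conclude that $\tau$ is subharmonic in~$\C$. Moreover,
\begin{equation}\label{growth}
\tau(z)\leq n(z)\leq u^+(z)+u_1^+(z)+u_{-1}^+(z)\leq3|z|^\rho .
\end{equation}

We now estimate $\tau$ on three rays. In a small sector around the negative real
axis we have $u_{\pm1}<0$ and $v=u>0$ by~\eqref{neg}. The definition of $N_k$ gives
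$n\leq\max\{0,u+u_1+u_{-1}\}$ there, so that
\begin{equation}\label{ray1}
\tau(-r)\leq r^\rho\max\{-1,2\cos2a\}<0\quad\text{for } r>0 .
\end{equation}

Next let $z=re^{i\theta}$, where $x=\rho\theta$ satisfies
\begin{equation}\label{x}
\max\{a,\pi-2a\}<x<\frac\pi2 .
\end{equation}
Such $x$ exist by~\eqref{a}. They satisfy $a<x<2a$, and so~\eqref{sym} yields
\[
v(z)=r^\rho\sin(x-a),\quad u_1(z)=-r^\rho\sin(x-a)<0,\quad
u_{-1}(z)=r^\rho\sin(x+a).
\]
We apply Lemma~\ref{lemma6} to $C=L_1$, for which $c=1$, $d=\alpha$ and
$f_k^\sigma=g_k$. It shows that the limit $w$ of $\log|f_kg_k-1|/M_k$ satisfies
\[
w(z)\leq-r^\rho\,\frac{\sin(2a-x)}{2\cos a}.
\]
The first expression for $N_k$ in~\eqref{N} gives $n\leq\max\{0,u_{-1}+w\}$ in the
sector defined by~\eqref{x}. Since
\[
\sin(x+a)-\sin(x-a)-\frac{\sin(2a-x)}{2\cos a}
=\frac{2\cos x\sin2a-\sin(2a-x)}{2\cos a}
=\frac{\sin(x+2a)}{2\cos a},
\]
we obtain
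\begin{equation}\label{ray2}
\tau(re^{i\theta})\leq r^\rho\max\left\{-\sin(x-a),\frac{\sin(x+2a)}{2\cos a}\right\}<0 .
\end{equation}
The last inequality holds because $\pi<x+2a<3\pi/2$ by~\eqref{a} and~\eqref{x}.
Using $L_{-1}$ and the second expression in~\eqref{N}, we get the same bound for
$\tau(re^{-i\theta})$.

Fix $\theta$ such that \eqref{x} holds. The rays $\arg z=\pm\theta$ and the negative
real axis divide the plane into three sectors. Their openings are
$2\theta=2x/\rho$ and, twice, $\pi-\theta=(\pi/2+a-x)/\rho$. All of them are less
than $\pi/\rho$. Thus \eqref{growth}, \eqref{ray1}, \eqref{ray2} and
Lemma~\ref{lemma2} imply that $\tau\leq0$ in~$\C$. A subharmonic function in $\C$
which is bounded above is constant. But $\tau(-r)\to-\infty$ as $r\to\infty$
by~\eqref{ray1}. This contradiction proves the claim.

It follows that $N_k\to0$ locally uniformly in~$\C$. Near $z=-1$ we have $g_k\to0$
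and $h_k\to0$ by~\eqref{neg} and Lemma~\ref{lemma1}. Hence $f_kg_kh_k\to-1$ and thus
$u+u_1+u_{-1}=0$ near $-1$. By~\eqref{neg} this means that $1+2\cos2a=0$. So
$a=\pi/3$, which is equivalent to $\alpha=2\pi/5$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm5}]
We may assume that neither $A$ nor $B$ contains a line, and we have to
verify~(E2). We apply Lemma~\ref{lemma5}. By Lemma~\ref{lemma6} and the remarks
following it, for each negative sector we have
\begin{equation}\label{dd}
d<\frac\pi{2\rho},\quad d'<\frac\pi{2\rho}\quad\text{and}\quad d+d'\leq\beta .
\end{equation}
Moreover, the rays inside this sector at angles $d$ and $d'$ from its sides
belong to the system which does not contain the sides. We show that there is
only one negative sector and that $d+d'=\beta$.

Suppose first that $A$ is a single ray. The two sides of a negative sector are
distinct and belong to the same system, hence to~$B$. So every negative sector
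contains $A\setminus\{0\}$. Thus there is only one such sector, and $d+d'=\beta$.

Suppose next that the hypothesis of Theorem~\ref{thm2} holds. Then $d\geq\pi/3$
and $d'\geq\pi/3$. By~\eqref{dd}, every negative sector has opening at least
$2\pi/3$, and the positive sectors have opening $\pi/\rho>2\pi/3$. Hence there is
just one sector of each kind, and $\beta+\pi/\rho=2\pi$. Replacing $f_k$ by
$1-f_k$ and interchanging $A$ and $B$ if necessary, we may assume that the
negative sector is of type~$(i)$. If $d+d'<\beta$, then
\[
0<\beta-d-d'=2\pi-\frac\pi\rho-d-d'<\frac{2\pi}3<\frac\pi\rho .
\]
Also $\pi/\rho=2\pi-\beta<4\pi/3$, so that $\rho>3/4$ and
$\min\{\rho d,\rho d'\}>\pi/4$. This contradicts Lemma~\ref{lemma7}$(b)$. Hence
$d+d'=\beta$ in this case, too.

In both cases the two sides of the negative sector bound the same positive
sector, and so $c=c'$. Lemma~\ref{lemma7}$(a)$ and~\eqref{dd} now give $d=d'$. We
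denote this number by~$\alpha$. After a rotation, the negative sector is
$|\arg z|<\alpha$, its sides belong to $B$, and its bisector belongs to~$A$. We
have $\pi/\rho=2\pi-2\alpha$, so that $\rho\alpha<\pi/2$ means $\alpha<\pi/2$.
Replacing $M_k$ by $cM_k$, we may assume that $c=1$. Then \eqref{cont}, applied to
both sides, yields~\eqref{sym}. By Lemma~\ref{lemma8} we have $\alpha\leq\pi/3$ or
$\alpha=2\pi/5$. Thus (E2) holds.
\end{proof}

\section{Proof of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}}\label{proofthm1}
Let $f$ be a transcendental entire function. As in~\cite{BE1}, choose
$z_k\to\infty$ with $|f(z_k)|\leq1$ and put
\begin{equation}\label{dil}
F_k(z)=f(2|z_k|z).
\end{equation}
On the circle $|z|=\frac12$ the minimum of $|F_k|$ is at most $1$, while the
maximum tends to~$\infty$. So no subsequence of $(F_k)$ converges in
$\D\setminus\{0\}$.

We first prove Theorem~\ref{thm3}. If (E1) holds, then $e^{\lambda z}$ or
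$1-e^{\lambda z}$ satisfies $(b)$ for a suitable $\lambda\neq0$. If (E2) holds, then
$f(\lambda z)$ or $1-f(\lambda z)$ satisfies $(b)$, with $f$ from Theorem~C and a
suitable~$\lambda$. Thus $(a)$ implies $(b)$, and $(b)$ trivially implies~$(c)$. If
$f$ is as in $(c)$, then the sequence~\eqref{dil} is admissible in $\D$, and
Theorem~\ref{thm5} yields~$(a)$.

Now we prove Theorems~\ref{thm1} and~\ref{thm2}. If $(A,B)$ is exceptional and $f$
is as in $(b)$, then the functions~\eqref{dil} belong to $\F(A,B)$. Hence this
family is not normal in $\D\setminus\{0\}$. Conversely, every sequence in
$\F(A,B)$ is admissible in~$\D$. So if the family is not normal in
$\D\setminus\{0\}$, then $(A,B)$ is exceptional by Theorem~\ref{thm5}. \qed

\section{Proof of Theorem~\ref{thm4}}\label{proofthm4}
Let $A$ be the ray $\arg z=0$ and let $B$ consist of the rays
$\arg z=\pm2\pi/5$. Applying Lemma~\ref{lemma5} to the sequence~\eqref{dil}, we
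obtain functions $f_k(z)=f(s_kz)$ with $s_k>0$. Since $f_k\to\infty$ in a positive
sector, we have $s_k\to\infty$. The argument at the end of
Section~\ref{proofthm5} shows that, after normalizing $M_k$, the hypotheses of
Lemma~\ref{lemma8} hold with $\alpha=2\pi/5$.

Put $f^*(z)=\overline{f(\overline z)}$ and
\[
N(z)=f^*(\omega^{-2}z)+f^*(\omega^2z)-1-f(z)f^*(\omega^{-2}z)f^*(\omega^2z).
\]
Then $N_k(z)=N(s_kz)$, and Lemma~\ref{lemma8} and the maximum principle give
$N\equiv0$. Conjugating, we see that this identity also holds with $f$ and $f^*$
interchanged. Let $y_j(z)=f(\omega^{2j}z)$ for even $j$ and
$y_j(z)=f^*(\omega^{2j}z)$ for odd~$j$. The two identities say that
\[
y_{j+1}(1-y_{j-1}y_j)=1-y_{j-1}
\]
for all integers~$j$. The right hand side does not vanish identically, so we may
solve for $y_{j+1}$. This gives
\[
y_{j+2}=\frac{1-y_j}{1-y_jy_{j+1}}
\quad\text{and}\quad
y_{j+3}=\frac{1-y_{j+1}}{1-y_{j+1}y_{j+2}}=1-y_jy_{j+1}.
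\]
In particular, $y_5=1-y_2y_3=y_0$. Since $\omega^5=1$, this means that $f^*=f$.
The equation $y_3=1-y_0y_1$ now reads $f(\omega z)=1-f(z)f(\omega^2z)$. Replacing
$z$ by $\omega^{-1}z$ completes the proof. \qed

\end{document}
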